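\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\hp}{\widehat{\wp}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[The addition theorem for cyclic trigonal curves]
{A Short Proof of the Two-Term Addition Theorem for Cyclic Trigonal
Curves of Genus Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove by hand the two-term addition formula of Baldwin, Eilbeck,
  Gibbons and \^Onishi for the $\sigma$-function of the curve
  $y^3=x^5+\lambda_4x^4+\lambda_3x^3+\lambda_2x^2+\lambda_1x+\lambda_0$.
  The original proof rests on a computer expansion of $\sigma$.  The
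  present one uses three classical facts about theta functions, the cyclic
  symmetry of the curve, and thirteen Taylor coefficients of $\sigma$, all
  of which are derived in the text.
\end{abstract}

\maketitle

\section{Introduction}

The model for the addition theorems of Abelian function theory is the
identity
\begin{equation}\label{elliptic}
  \frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}=\wp(v)-\wp(u)
\end{equation}
between the elliptic functions of Weierstrass.  It has a very short proof.
As a function of $v$, the numerator is a second order theta function, and in
genus one such a function is determined by its coefficients of $1$ and
$v^2$.  We shall carry out an argument of this kind in genus four.

The analogue of \eqref{elliptic} in genus two is in Baker's book
\cite{ba07}, and Buchstaber, Enolskii and Leykin \cite{bel97} treated
hyperelliptic curves of every genus.  For trigonal curves, the formula in
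genus three is due to Eilbeck, Enolski, Matsutani, \^Onishi and Previato
\cite{eemop}.  The formula for the cyclic $(3,5)$ curve, Theorem
\ref{main} below, is due to Baldwin, Eilbeck, Gibbons and \^Onishi
\cite[Theorem 8.1]{bego}.

Their proof is the only one known to us.  It starts from the theorem that
the leading term of $\sigma$ is a Schur--Weierstrass polynomial.  Following
\cite{bg06}, the series is continued with Maple as far as Sato weight $23$,
by imposing the vanishing of $\sigma$ on the strata of the theta divisor and
two differential equations extracted from Klein's formula.  The series is
then substituted into a bilinear ansatz, whose coefficients are solved for.
Later work on this curve \cite{en11} and on curves of higher genus
\cite{en10,ee09} also relies on computer expansions.  There are general
determinant identities for $(n,s)$ curves \cite{he26,na10}, but they involve
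the coordinates of points on the curve and do not display this bilinear
form.

We order the series by ordinary degree instead of Sato weight, and make
three observations.  First, the nine terms of $\sigma$ of degree at most
four can be read off from the canonical curve and from the numerator of
Klein's $2$-form.  Second, the cyclic symmetry splits the second order theta
functions into spaces of dimensions $5$, $5$ and $6$, and reduces the
addition formula to a comparison of quadratic forms and the inversion of one
triangular $5\times5$ matrix.  Third, that matrix involves only four further
coefficients of $\sigma$, and these are forced by two linear relations in
the space of dimension $6$.  We need neither the Schur--Weierstrass
polynomial, nor expansions at infinity, nor any result on the dependence of
$\sigma$ on the parameters.

Several ideas are borrowed.  Comparing Taylor coefficients in a basis made
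of $\wp$- and $Q$-functions is the method of \cite{ba07,eemop,bego}.  The
cyclic symmetry of $\sigma$ is exploited in \cite{on09,eemop}, and our
splitting is the Sato weight of \cite{bego} taken modulo $3$.  The principle
that the fundamental $2$-form controls the expansion of $\sigma$ goes back
to Klein, and was developed for $(n,s)$ curves by Nakayashiki \cite{na10}.

Sections 2 to 4 contain the definitions and the classical facts that we
assume.  Section 5 finds the quartic part of $\sigma$, section 6 gives the
basis, and section 7 finds the four remaining coefficients.  The addition
theorem is proved in section 8.

\section{The cyclic trigonal curve of degree five}

Let $C$ be any non-singular curve
\begin{equation}\label{curve}
  y^3=x^5+\lambda_4x^4+\lambda_3x^3+\lambda_2x^2+\lambda_1x+\lambda_0,
\end{equation}
completed by one point $\infty$.  It has genus four, and has the
automorphism $[\zeta]:(x,y)\mapsto(x,\zeta y)$, where $\zeta=e^{2\pi i/3}$.
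We write $P=(x,y)$ and $P'=(z,w)$ for two points of $C$.  The holomorphic
differentials have the basis
\[
  \omega=(\omega_1,\omega_2,\omega_3,\omega_4)=U(P)\frac{\dd x}{3y^2},
  \qquad U(P)=(1,x,y,x^2),
\]
and the divisor of $\omega_1$ is $6\infty$.  Let $\Lambda$ be the period
lattice, $J=\mathbf{C}^4/\Lambda$ the Jacobian, and $\Theta^{[3]}\subset J$
the Abel image of the effective divisors of degree three, with base point
$\infty$.  Both $\Lambda$ and $\Theta^{[3]}$ are preserved by the induced
map
\[
  [\zeta](u_1,u_2,u_3,u_4)=(\zeta u_1,\zeta u_2,\zeta^2u_3,\zeta u_4).
\]

We take Klein's fundamental $2$-form as in \cite[Section 4]{bego}, namely
\begin{equation}\label{B}
  B(P,P')=\frac{F}{(x-z)^2}\,\frac{\dd x}{3y^2}\,\frac{\dd z}{3w^2},
  \qquad F=3y^2w^2+y\,T(x,z)+w\,T(z,x),
\end{equation}
where
\begin{equation}\label{T}
\begin{aligned}
  T(x,z)={}&(\lambda_2z^2+2\lambda_1z+3\lambda_0)
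   +x\,(z^4+2\lambda_4z^3+3\lambda_3z^2+2\lambda_2z+\lambda_1)\\
   &+x^2(2z^3+\lambda_4z^2).
\end{aligned}
\end{equation}
Equivalently,
\begin{gather*}
  B=\dd_{P'}\Big(\frac{y^2+yw+w^2}{x-z}\Big)\frac{\dd x}{3y^2}
     +\sum_{j=1}^4\omega_j(P)\,\eta_j(P'),\\
  \eta=\big(y(7x^3+5\lambda_4x^2+3\lambda_3x+\lambda_2),\
     y(4x^2+2\lambda_4x),\ 2x^3+\lambda_4x^2,\ xy\big)\frac{\dd x}{3y^2}.
\end{gather*}
Like every symmetric form of this shape \cite[\S3.3]{na10}, $B$ is
holomorphic except for a double pole, with leading coefficient $1$, along
the diagonal.

\section{The sigma function}

For a canonical homology basis $\alpha_j,\beta_j$ put
$\omega'=(\int_{\alpha_j}\omega_i)$, $\omega''=(\int_{\beta_j}\omega_i)$
and $\eta'=(\int_{\alpha_j}\eta_i)$.  The sigma function is
\begin{equation}\label{defsigma}
  \sigma(u)=c\,\exp\big(-\tfrac12u\,\eta'{\omega'}^{-1}\,{}^tu\big)\,
  \vartheta[\delta]\big({\omega'}^{-1}\,{}^tu;\,{\omega'}^{-1}\omega''\big),
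\end{equation}
where $\delta$ is the characteristic of the Riemann constant for the base
point $\infty$, and $c\neq0$ is fixed below.  Since $6\infty$ is canonical,
$\delta$ is half-integral, so $\sigma$ is even or odd.  We assume the
following classical facts.
\begin{itemize}
\item[(A)] \emph{Riemann's singularity theorem} \cite[Chap.\ VI]{acgh}.
  If $D$ is a divisor of degree three, the order of vanishing of $\sigma$ at
  the Abel image of $D-3\infty$ is $h^0(D)$.  In particular the divisor of
  $\sigma$ is $\Theta^{[3]}$.
\item[(B)] \emph{The dimension formula} \cite[Chap.\ II, \S1]{mu83}.
  The second order theta functions, that is, the entire functions whose
  quotient by $\sigma^2$ is $\Lambda$-periodic, form a vector space $V$ of
  dimension $2^4=16$.
\item[(C)] \emph{The theta expression for the $2$-form}
  \cite[Cor.\ 2.6]{fay}.  If $\sigma$ vanishes to order exactly one at $e$,
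  then
  \[
    B(P,P')=\dd_P\,\dd_{P'}\log\sigma\Big(e+\int_{P'}^P\omega\Big).
  \]
\end{itemize}
Fay states (C) for $\vartheta$ and for the fundamental $2$-form with zero
$\alpha$-periods.  The exponential in \eqref{defsigma} adds
$\omega(P)\,\eta'{\omega'}^{-1}\,{}^t\omega(P')$ to that form, and a
comparison of $\alpha$-periods shows that the sum is $B$.

We write $O(n)$ for a power series with no terms of total degree less than
$n$, and put
\[
  N=u_2^2-u_1u_4 .
\]

\begin{lemma}\label{basic}
  The function $\sigma$ has the following properties.
  \begin{itemize}
  \item[(i)] It vanishes at every point $\int_P^{P'}\omega$, and does so to
    order exactly one if $P$ and $P'$ are finite and distinct.
  \item[(ii)] It is even, and $\sigma=N+O(4)$ for a unique choice of $c$.
  \item[(iii)] It satisfies $\sigma([\zeta]u)=\zeta^2\sigma(u)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) The space $H^0(3\infty)$ is spanned by $1$ and $x$.  For finite $P'$
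  the Riemann--Roch theorem gives $h^0(3\infty+P')=1+h^0(3\infty-P')=2$, so
  $H^0(3\infty+P')$ is the same space.  Hence $h^0(3\infty+P'-P)=1$ for
  finite $P\ne P'$.  Now use (A) and continuity.

  (ii) By (A), $\sigma$ has a double zero at the origin, so it is even.
  Letting $P'\to P$ in (i) shows that its quadratic part vanishes at every
  $U(P)$.  The only quadratic relation between $1,x,y,x^2$ on $C$ is
  $N=0$.

  (iii) The functions $\sigma([\zeta]u)$ and $\sigma(u)$ have the same
  divisor, so their quotient is $\exp g(u)$ with $g$ entire and even.  The
  second derivatives $g_{ij}$ are periodic, hence constant.  The form
  \eqref{B} is unchanged when $[\zeta]$ is applied to both points.  Thus
  (C), used at $e$ and at $[\zeta]e$, gives
  $\sum g_{ij}\,\omega_i(P)\omega_j(P')=0$.  So $g$ is constant, and
  $\exp g=\zeta^2$ by (ii).
\end{proof}

We fix $c$ as in (ii).  This is the normalisation of \cite{bego}, because
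$N$ is the quadratic part of the Schur--Weierstrass polynomial used there.

\section{Abelian functions}

As in \cite{bego}, let $\wp_{ij}=-\partial_i\partial_j\log\sigma$,
$\wp_{ijk\ell}=\partial_k\partial_\ell\wp_{ij}$ and
\[
  Q_{ijk\ell}=\wp_{ijk\ell}
  -2(\wp_{ij}\wp_{k\ell}+\wp_{ik}\wp_{j\ell}+\wp_{i\ell}\wp_{jk}).
\]
A hat will denote multiplication by $\sigma^2$.  These functions are the
Taylor coefficients of $K(u,v)=\sigma(u+v)\sigma(u-v)$ with respect to $v$:
\begin{equation}\label{K}
  K(u,v)=\sigma(u)^2-\sum_{i,j}\hp_{ij}(u)v_iv_j
  -\tfrac1{12}\sum_{i,j,k,\ell}\hQ_{ijk\ell}(u)v_iv_jv_kv_\ell+\cdots.
\end{equation}
With subscripts on $\sigma$ denoting derivatives, we have
\begin{align}
  \hp_{ij}&=\sigma_i\sigma_j-\sigma\sigma_{ij},\label{hatp}\\
  \hQ_{ijk\ell}&=-\sigma\sigma_{ijk\ell}
   +\sigma_i\sigma_{jk\ell}+\sigma_j\sigma_{ik\ell}
   +\sigma_k\sigma_{ij\ell}+\sigma_\ell\sigma_{ijk}\label{hatQ}\\
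  &\qquad-\sigma_{ij}\sigma_{k\ell}-\sigma_{ik}\sigma_{j\ell}
   -\sigma_{i\ell}\sigma_{jk}.\nonumber
\end{align}
The function $K$ is symmetric, and by quasi-periodicity it lies in $V$ as a
function of either variable.  Hence $K\in V\otimes V$, and all the
coefficients in \eqref{K} belong to $V$.

From now on we write $t=u_3$, and \emph{the indices $a,b,c,d$ take only the
values $1,2,4$}.  For $k$ modulo $3$ let
\[
  V_k=\{\phi\in V:\ \phi([\zeta]u)=\zeta^k\phi(u)\}.
\]
Lemma \ref{basic}(iii) gives $K([\zeta]u,[\zeta]v)=\zeta K(u,v)$, and so, by
\eqref{K},
\begin{equation}\label{classes}
\begin{gathered}
  \hp_{33},\ \hQ_{a333},\ \hQ_{abcd}\in V_0,\qquad
  \sigma^2,\ \hp_{a3},\ \hQ_{ab33}\in V_1,\\
  \hp_{ab},\ \hQ_{abc3},\ \hQ_{3333}\in V_2 .
\end{gathered}
\end{equation}

\section{Expansion of the $\sigma$-function}

Subscripts on $N$, and on the forms $G$, $H$, $M$, $S$ below, also denote
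derivatives.

\begin{lemma}\label{jet}
  We have
  \begin{equation}\label{expansion}
    \sigma=N+\big(tG-\tfrac14t^4\big)+\big(t^2H+t^5M\big)+O(8),
  \end{equation}
  where $H$ is a quartic form and $M$ a linear form in $u_1,u_2,u_4$, and
  \begin{equation}\label{G}
    G=u_2u_4^2+\lambda_4u_2^2u_4+\lambda_3u_2^3+\lambda_2u_1u_2^2
      +\lambda_1u_1^2u_2+\lambda_0u_1^3 .
  \end{equation}
\end{lemma}

\begin{proof}
  By Lemma \ref{basic}, a monomial of total degree $n$ and of degree $j$ in
  $t$ can occur in $\sigma$ only if $n$ is even and $n+j\equiv2\pmod3$.  So
  the sextic part has the stated shape, and the quartic part is
  $S=tG+\kappa t^4$ for some cubic form $G(u_1,u_2,u_4)$ and some constant
  $\kappa$.

  Fix finite points $P,P'$ with $x\neq z$.  Let $P_r=(x_r,y_r)$ and
  $P'_s=(z_s,w_s)$ be the nearby points with $\int_P^{P_r}\omega_1=r$ and
  $\int_{P'}^{P'_s}\omega_1=s$.  Put
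  \[
    u(r,s)=\int_P^{P_r}\omega-\int_{P'}^{P'_s}\omega=rU(P)-sU(P')+O(2).
  \]
  By Lemma \ref{basic}(i), $\sigma(u(r,s))$ vanishes when $rs=0$, so
  \[
    \sigma(u(r,s))=\sum_{i,j\ge1}c_{ij}r^is^j .
  \]
  The contribution of $N$ to the $c_{ij}$ is given by
  \[
    \partial_r\partial_sN(u(r,s))=(x_r-z_s)^2,\qquad
    x_r=x+3y^2r+\cdots,\quad z_s=z+3w^2s+\cdots.
  \]
  The coefficient of $r^2s^2$ in $S(rU(P)-sU(P'))$ is
  $6\kappa y^2w^2+y\,T_G(x,z)+w\,T_G(z,x)$, where
  \[
    T_G(x,z)=(G_1+xG_2+x^2G_4)\big|_{(u_1,u_2,u_4)=(1,z,z^2)} .
  \]
  Therefore
  \begin{gather*}
    c_{11}=(x-z)^2,\qquad c_{21}=3(x-z)y^2,\qquad c_{12}=-3(x-z)w^2,\\
    c_{22}=\big(6\kappa-\tfrac92\big)y^2w^2+y\,T_G(x,z)+w\,T_G(z,x).
  \end{gather*}
  Apply (C), with $e=\int_P^{P'}\omega$, to the points $P_r,P'_s$.  The
  factor $rs$ of $\sigma(u(r,s))$ does not affect
  $\partial_r\partial_s\log\sigma$, so on letting $r,s\to0$ we obtain
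  $F/(x-z)^2=(c_{11}c_{22}-c_{21}c_{12})/c_{11}^2$.  That is,
  \[
    F=\big(6\kappa+\tfrac92\big)y^2w^2+y\,T_G(x,z)+w\,T_G(z,x).
  \]
  Since $y^2w^2$, $y$, $w$ are independent over $\mathbf{C}[x,z]$,
  comparison with \eqref{B} gives $\kappa=-\frac14$ and $T_G=T$.  The cubic
  \eqref{G} satisfies $T_G=T$, its three derivatives being the three
  brackets in \eqref{T}.  It is the only solution, because a form whose
  gradient vanishes on the conic $N=0$ is divisible by $N^2$.
\end{proof}

Only four coefficients of the sextic part will matter.  We name them by
\[
  M=m\,u_2+\cdots,\qquad
  H=h_0\,u_2^4+h_1\,u_1u_2^2u_4+h_2\,u_2u_4^3+\cdots .
\]

\section{A basis of the second order theta functions}

Since $\sigma=O(2)$, the remainder in \eqref{expansion} contributes only
$O(6)$ to \eqref{hatp} and \eqref{hatQ}.  Substituting \eqref{expansion}, we
find that modulo $O(6)$
\begin{align}
  \hp_{ab}&\equiv N_aN_b-NN_{ab}+\tfrac14N_{ab}\,t^4\label{pab}\\
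   &\qquad+t\,(N_aG_b+N_bG_a-NG_{ab}-N_{ab}G),\nonumber\\
  \hp_{a3}&\equiv N_aG-NG_a-t^3N_a,\label{pa3}\\
  \hp_{33}&\equiv3t^2N,\label{p33}\\
  \hQ_{a333}&\equiv-6tN_a+t^2(3G_a+60N_aM-60NM_a),\\
  \hQ_{2444}&\equiv-6tu_1\\
   &\qquad+t^2(6G_4-3G_{24}G_{44}-NH_{2444}+2u_2H_{444}-3u_1H_{244}),
   \nonumber\\
  \hQ_{2222}&\equiv-12+t\,(8u_2G_{222}-12G_{22})\label{q2222}\\
   &\qquad+t^2(4G_2G_{222}-3G_{22}^2-NH_{2222}+8u_2H_{222}-12H_{22}).
   \nonumber
\end{align}
In the same way,
\begin{equation}\label{low}
  \hQ_{1334}=-3t^2+O(4),\qquad \hQ_{3333}=6N+O(4).
\end{equation}

By \eqref{pab}, the quadratic parts of the $\hp_{ab}$ are
\begin{equation}\label{table2}
\begin{array}{c|c|c|c|c|c}
  \hp_{11}&\hp_{12}&\hp_{14}&\hp_{22}&\hp_{24}&\hp_{44}\\ \hline
  \rule{0pt}{13pt}u_4^2&-2u_2u_4&u_2^2&2u_2^2+2u_1u_4&-2u_1u_2&u_1^2
\end{array}
\end{equation}
Note that $G_{14}=0$ and
$G_{22}=2\lambda_2u_1+6\lambda_3u_2+2\lambda_4u_4$.  From
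\eqref{p33}--\eqref{q2222} we then read off the following Taylor
coefficients:
\begin{equation}\label{table0}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
   &1&tu_1&tu_2&tu_4&t^2u_1u_4\\ \hline
  \hQ_{2222}&-12&-24\lambda_2&-24\lambda_3&-24\lambda_4
            &24(h_0-h_1-\lambda_2\lambda_4)\\
  \hQ_{2444}&0&-6&0&0&-12h_2\\
  \hQ_{2333}&0&0&-12&0&60m\\
  \hQ_{1333}&0&0&0&6&0\\
  \hp_{33}  &0&0&0&0&-3
\end{array}
\end{equation}

\begin{lemma}\label{basis}
  We have $V=V_0\oplus V_1\oplus V_2$, with bases
  \begin{align*}
    V_0:&\quad \hQ_{2222},\ \hQ_{2444},\ \hQ_{2333},\ \hQ_{1333},\ \hp_{33};\\
    V_1:&\quad \hQ_{1334},\ \hp_{13},\ \hp_{23},\ \hp_{34},\ \sigma^2;\\
    V_2:&\quad \hp_{11},\ \hp_{12},\ \hp_{14},\ \hp_{22},\ \hp_{24},\ \hp_{44}.
  \end{align*}
  An element of $V_2$ is determined by its quadratic part, and an element of
  $V_0$ by its coefficients of $1$, $tu_1$, $tu_2$, $tu_4$, $t^2u_1u_4$.
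\end{lemma}

\begin{proof}
  The functions lie in the stated spaces by \eqref{classes}.  The first list
  is independent because \eqref{table0} is triangular with non-zero
  diagonal, and the third because the forms \eqref{table2} are independent.
  For the second, use \eqref{low} and \eqref{pa3}, looking first at the
  coefficient of $t^2$ and then at those of the $t^3u_a$.  Eigenspaces for
  distinct eigenvalues form a direct sum, and $5+5+6=\dim V$ by (B).  So the
  lists are bases, and the last assertion follows from the two tables.
\end{proof}

\section{Three equations satisfied by the Abelian functions}

The next relations belong to the family listed in
\cite[Proposition 7.1]{bego}, where they are deduced from the series for
$\sigma$.  We derive them from the quartic part alone, and then use them to
find terms of degree six.

\begin{proposition}
  We have
  \begin{align}
    Q_{3333}&=12\wp_{14}-3\wp_{22},\label{R1}\\
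    Q_{1234}&=-\wp_{11}+3\lambda_3\wp_{14}-\lambda_1\wp_{44},\label{R2}\\
    Q_{2234}&=-2\wp_{12}+4\lambda_4\wp_{14}+3\lambda_3\wp_{24}
              -2\lambda_2\wp_{44}.\label{R3}
  \end{align}
\end{proposition}

\begin{proof}
  After multiplication by $\sigma^2$ every term lies in $V_2$, so it is
  enough to compare quadratic parts, using \eqref{table2}.  For \eqref{R1}
  the left hand side is given by \eqref{low}.  For the other two,
  \eqref{hatQ} says that $\hQ_{abc3}=\{\sigma,\sigma_3\}_{abc}$, where
  \[
    \{X,Y\}_{abc}=X_{abc}Y-XY_{abc}+\sum(X_aY_{bc}-X_{bc}Y_a),
  \]
  the subscripts are derivatives, and the sum is over the three cyclic
  shifts of $(a,b,c)$.  This bracket is skew-symmetric and treats $t$ as a
  constant, so
  \[
    \{S,S_3\}_{abc}=\{tG-\tfrac14t^4,\,G-t^3\}_{abc}=-\tfrac34t^4G_{abc}.
  \]
  Hence
  \begin{equation}\label{Qabc}
    \hQ_{abc3}=\{N,\;G+2tH+5t^4M\}_{abc}-\tfrac34t^4G_{abc}+O(6).
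  \end{equation}
  In the two cases needed,
  \begin{equation}\label{brackets}
  \begin{aligned}
    \{N,Y\}_{124}&=Y_2-u_1Y_{12}+2u_2Y_{14}-u_4Y_{24}-NY_{124},\\
    \{N,Y\}_{224}&=-2Y_4-u_1Y_{22}+4u_2Y_{24}-NY_{224}.
  \end{aligned}
  \end{equation}
  The quadratic parts of $\hQ_{1234}$ and $\hQ_{2234}$ are therefore
  \begin{align*}
    \{N,G\}_{124}&=-u_4^2+3\lambda_3u_2^2-\lambda_1u_1^2,\\
    \{N,G\}_{224}&=4u_2u_4+4\lambda_4u_2^2-6\lambda_3u_1u_2-2\lambda_2u_1^2,
  \end{align*}
  which give \eqref{R2} and \eqref{R3}.
\end{proof}

\begin{cor}\label{sextic}
  The four sextic coefficients are
  \[
    m=-\tfrac3{20}\lambda_3,\qquad
    h_0=\tfrac12\lambda_1+\tfrac38\lambda_3^2,\qquad
    h_1=\lambda_1+\tfrac12\lambda_2\lambda_4,\qquad h_2=0 .
  \]
\end{cor}

\begin{proof}
  Formula \eqref{pab} gives the coefficients
  \[
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{c|ccccc}
     &\hp_{11}&\hp_{12}&\hp_{14}&\hp_{24}&\hp_{44}\\ \hline
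    t^4      &0&0&-\frac14&0&0\\
    tu_2^3   &-2\lambda_1&0&\lambda_3&0&-2\\
    tu_1u_2^2&-6\lambda_0&2\lambda_1&0&-3\lambda_3&-2\lambda_4\\
    tu_2u_4^2&0&-2\lambda_4&-1&0&0
  \end{array}
  \]
  Multiply \eqref{R2} and \eqref{R3} by $\sigma^2$, and expand their left
  hand sides by \eqref{Qabc} and \eqref{brackets}.  The coefficients of
  $t^4$ and $tu_2^3$ in \eqref{R2} give
  \[
    5m=-\tfrac34\lambda_3,\qquad 8h_0=4\lambda_1+3\lambda_3^2 .
  \]
  The coefficients of $tu_1u_2^2$ and $tu_2u_4^2$ in \eqref{R3} give
  \[
    8h_1-24h_0=-4\lambda_1-9\lambda_3^2+4\lambda_2\lambda_4,\qquad
    12h_2=4\lambda_4-4\lambda_4=0. \qedhere
  \]
\end{proof}

\section{The two-term addition theorem}

\begin{theorem}[Baldwin, Eilbeck, Gibbons and \^Onishi]\label{main}
  For every non-singular curve \eqref{curve},
  \begin{equation}\label{addition}
  \begin{aligned}
   &\frac{\sigma(u+v)\sigma(u-v)}{\sigma(u)^2\sigma(v)^2}
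    =-\wp_{11}(u)\wp_{44}(v)+\wp_{12}(u)\wp_{24}(v)
     -\tfrac34\wp_{14}(u)\wp_{22}(v)\\
   &\quad+\tfrac13\wp_{13}(u)Q_{2444}(v)+\tfrac1{12}\wp_{14}(u)Q_{3333}(v)
     +\tfrac16\wp_{23}(u)Q_{2333}(v)\\
   &\quad+\tfrac13\wp_{33}(u)Q_{1334}(v)-\tfrac13\wp_{34}(u)Q_{1333}(v)
     -\tfrac12\lambda_3\wp_{23}(u)\wp_{33}(v)\\
   &\quad-\tfrac1{12}Q_{2222}(u)-\tfrac13\lambda_4Q_{1333}(u)
     +\tfrac16\lambda_3Q_{2333}(u)+\tfrac13\lambda_2Q_{2444}(u)\\
   &\quad+\big(\tfrac13\lambda_1+\lambda_4\lambda_2-\tfrac34\lambda_3^2\big)
     \wp_{33}(u)+(u\Leftrightarrow v),
  \end{aligned}
  \end{equation}
  where $(u\Leftrightarrow v)$ stands for all the preceding terms on the
  right with $u$ and $v$ interchanged.
\end{theorem}

\begin{proof}
  Since $K\in V\otimes V$ and $K([\zeta]u,[\zeta]v)=\zeta K(u,v)$, Lemma
  \ref{basis} gives
  \[
    K=K^{22}+K^{10}+K^{01},\qquad K^{jk}\in V_j\otimes V_k .
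  \]
  The symmetry of $K$ gives $K^{01}(u,v)=K^{10}(v,u)$.  The component
  $K^{jk}$ consists of those terms of \eqref{K} whose monomial in $v$ is
  multiplied by $\zeta^k$ under $[\zeta]$.

  As a function of $v$, then, $K^{22}$ is the element of $V_2$ with
  quadratic part $-\sum_{a,b}\hp_{ab}(u)v_av_b$.  By \eqref{table2},
  \begin{equation}\label{K22}
  \begin{aligned}
    \frac{K^{22}(u,v)}{\sigma(u)^2\sigma(v)^2}
    ={}&-\wp_{11}(u)\wp_{44}(v)+\wp_{12}(u)\wp_{24}(v)\\
     &+\wp_{14}(u)\big(\wp_{14}(v)-\wp_{22}(v)\big)+(u\Leftrightarrow v),
  \end{aligned}
  \end{equation}
  and by \eqref{R1} we may replace $\wp_{14}-\wp_{22}$ by
  $\frac1{12}Q_{3333}-\frac34\wp_{22}$.

  To find $K^{10}$ we invert the triangular matrix \eqref{table0}.  Put
  $\mu=\frac13\lambda_1+\lambda_4\lambda_2-\frac34\lambda_3^2$.  By
  Corollary \ref{sextic} its last column is
  \[
    (-36\mu-18\lambda_3^2,\ \ 0,\ \ -9\lambda_3,\ \ 0,\ \ -3).
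  \]
  For each of the five monomials $p$ heading the columns, let $\sigma^2E[p]$
  be the element of $V_0$ in which $p$ has coefficient $1$ and the other
  four have coefficient $0$.  Then
  \begin{gather*}
    E[t^2u_1u_4]=-\tfrac13\wp_{33},\qquad E[tu_4]=\tfrac16Q_{1333},\\
    E[tu_2]=-\tfrac1{12}Q_{2333}+\tfrac14\lambda_3\wp_{33},\qquad
    E[tu_1]=-\tfrac16Q_{2444},\\
    E[1]=-\tfrac1{12}Q_{2222}+\tfrac13\lambda_2Q_{2444}
      +\tfrac16\lambda_3Q_{2333}-\tfrac13\lambda_4Q_{1333}+\mu\wp_{33}.
  \end{gather*}
  In \eqref{K}, the coefficients of $1$, $v_3v_a$ and $v_3^2v_1v_4$ are
  $\sigma(u)^2$, $-2\hp_{a3}(u)$ and $-\hQ_{1334}(u)$.  Hence
  \begin{equation}\label{K10}
  \begin{aligned}
    \frac{K^{10}(u,v)}{\sigma(u)^2\sigma(v)^2}
    ={}&E[1](v)+\tfrac13\wp_{13}(u)Q_{2444}(v)\\
     &+\wp_{23}(u)\big(\tfrac16Q_{2333}(v)-\tfrac12\lambda_3\wp_{33}(v)\big)\\
     &-\tfrac13\wp_{34}(u)Q_{1333}(v)+\tfrac13Q_{1334}(u)\wp_{33}(v).
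  \end{aligned}
  \end{equation}
  Adding \eqref{K22}, \eqref{K10}, and \eqref{K10} with $u$ and $v$
  interchanged, we obtain \eqref{addition}.
\end{proof}

\begin{remark}
  Two conventions for the second kind differentials appear in the arXiv text
  of \cite{bego}.  We have followed the $2$-form of its Section 4.  The list
  in its Section 3, with the denominators read as $3y^2$, has
  $\eta_1-\lambda_2\omega_3$ and $\eta_3-\lambda_2\omega_1$ in place of our
  $\eta_1$ and $\eta_3$.  That choice multiplies $\sigma$ by
  $\exp(\lambda_2u_1u_3)$, which leaves the left hand side of
  \eqref{addition} unchanged.  On the right it adds $-\lambda_2$,
  $6\lambda_2\wp_{33}$ and $4\lambda_2\wp_{34}$ to $\wp_{13}$, $Q_{1333}$
  and $Q_{1334}$ respectively, and so alters the coefficient of the basis
  element $1\otimes Q_{2444}$.  Thus for $\lambda_2\ne0$ it is the
  convention of Section 4 of \cite{bego} to which the formula belongs.
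\end{remark}

\end{document}
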